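\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathfrak V}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sq}{sq}

\title{Mori dream fibers over every algebraic point}
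\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a projective family over an open subset of $\mathbb A^n_\Q$ whose fiber over a geometric point is a Mori dream space exactly when the coordinates of the point are algebraically dependent. In particular, over $\overline\Q$ all closed fibers can be Mori dream spaces while the geometric generic fiber is not. This determines, over every algebraically closed field of characteristic zero, which sets of Mori dream fibers force a fibration to be generically a Mori dream morphism. They are the sets containing a generic point over each finitely generated field of definition. The condition is sufficient in every characteristic and is weaker than that of Lee and Nagaoka.
\end{abstract}

\maketitle

\section{Introduction}

A normal $\Q$-factorial projective variety with finitely generated class group is a Mori dream space exactly when its Cox ring is finitely generated \cite[Proposition 2.9]{HK}. Ohta \cite{Ohta} introduced the relative notion of a Mori dream morphism. It applies to projective fibrations, that is, to projective surjections $f\colon X\to T$ with $f_*\OO_X=\OO_T$.

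Choi--Li--Zhou asked whether a Zariski dense set of Mori dream fibers makes $f$ a Mori dream morphism over a nonempty open set \cite[Question 3.2]{CLZ}. Lee--Nagaoka \cite{LN} showed that it does not. In their family of surfaces over $\mathbb G_{\mathrm m}$, the Mori dream fibers lie over the roots of unity. They also proved that the conclusion holds if the set of Mori dream fibers lies in no countable union of proper closed subsets \cite[Theorem 1.2]{LN}.

That theorem says nothing about countable sets of fibers, and hence nothing about countable fields. Over $\overline{\mathbb F}_p$, their example shows that even the set of all closed fibers is too small. One might expect $\overline\Q$ to behave better, since there the Picard number of the geometric generic fiber of a smooth family is attained by a closed fiber \cite{Andre,MP}. Langer raised the corresponding problem for nefness in \cite[Section 5]{Langer}.

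\begin{question}\label{que}
Which sets of Mori dream fibers force a fibration to be a Mori dream morphism over a nonempty open set? Over $\overline\Q$, does the set of all closed fibers suffice?
\end{question}

We answer Question \ref{que} completely in characteristic zero.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field, let $T$ be a normal integral $k$-variety of positive dimension, and let $S\subset T(k)$. Consider the following conditions.
\begin{enumerate}[(a)]
\item For every model $T_0$ of $T$ over a finitely generated subfield of $k$, some point of $S$ lies over the generic point of $T_0$.
\item Whenever $T'\subset T$ is a nonempty open subset and $X\to T'$ is a projective fibration from a normal integral variety such that $X_s$ is a Mori dream space for all $s\in S\cap T'$, the restriction $X_U\to U$ is a Mori dream morphism for some nonempty open $U\subset T'$.
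\end{enumerate}
Then (a) implies (b). If $k$ has characteristic zero, then (a) and (b) are equivalent.
\end{theorem}

The hypothesis of \cite[Theorem 1.2]{LN} implies (a), because $T_0$ has countably many closed subsets. Condition (a) also holds for some countable sets, such as the discrete set $\{\exp(\sqrt p)\mid p\text{ prime}\}\subset\mathbb A^1(\C)$. The implication from (a) to (b) is a short refinement of the argument of Lee--Nagaoka. The substance of this paper is the converse, which comes from the following family.

\begin{theorem}\label{thm:family}
For every $n\ge1$, there are a nonempty open subset $B\subset\mathbb A^n_\Q$ and a flat projective morphism $\mathfrak X\to B$ with the following properties. The geometric fibers are normal, locally factorial, rational varieties of Picard number two. The fiber over a geometric point $t=(t_1,\dots,t_n)$ is a Mori dream space if and only if $t_1,\dots,t_n$ are algebraically dependent over $\Q$.
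\end{theorem}

For $n=1$, the complex points with Mori dream fiber are thus exactly the points of $B(\overline\Q)$.

\begin{corollary}\label{cor}
In characteristic zero, condition (b) holds for $S=T(k)$ if and only if $k$ has infinite transcendence degree over $\Q$.
\end{corollary}

Our fibers have large dimension, and we do not claim that they are smooth. The construction uses resolution of singularities, and we do not prove that (b) implies (a) in positive characteristic.

Here is the idea of the proof of Theorem \ref{thm:family}. By linkage and algebraization, it is enough to control the section ring of one line bundle on a contractible formal scheme. We glue such a formal scheme from toric charts along a graph, so that the exponent of a monomial propagates along the graph by linear maps. The section ring turns out to be finitely generated unless one distinguished exponent can propagate forever. On its way, this exponent tests the nonvanishing at $t$ of every nonzero integral Laurent polynomial. It therefore survives exactly when the $t_i$ are algebraically independent.

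Several ingredients are classical. The gluing generalizes the construction of cusp singularities \cite{Tsu}, and sections are produced by summing over a discrete group as in \cite{Mum}. We use Ferrand doubling \cite{Fer} and linkage \cite{PS}. Encoding a linear series in a blow-up of projective space is an idea found in \cite{Cut}. Groups of affine transformations of a line were used to produce non-finite generation in \cite{Les}, and Diophantine sets have been encoded in algebraic dynamics, for example in \cite{Bell}.

Section \ref{sec:prelim} contains the reduction to formal schemes and the tools for the gluing. In Section \ref{sec:main}, we build the family, decide when its section rings are finitely generated, and prove the theorems.

\section{Preliminaries}\label{sec:prelim}

Until Section \ref{sec:proof}, all fields have characteristic zero.

\subsection{Mori dream spaces and section rings}\label{sec:rings}

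We follow \cite[Definition 2.1]{LN} for Mori dream spaces and morphisms. Put $R(X;D,D')=\bigoplus_{a,m\ge0}H^0(X,aD+mD')$. Finite generation of a section ring over a rational polyhedral cone is unaffected by passing to a sublattice of finite index. It can be checked on a finite rational subdivision, and it holds for a cone of semiample divisors.

For a Mori dream morphism, the movable cone is covered by finitely many rational polyhedral cones, each semiample on a small modification. Hence $R(X_{\overline\eta};D,D')$ is finitely generated for all relatively movable $D$ and $D'$.

\begin{proposition}\label{prop:link}
Let $B$ be an integral $\Q$-variety, and let $Z\to B$ be smooth and projective with geometrically connected fibers of dimension at least two. Let $H$ and $L$ be line bundles on $Z$, with $H$ relatively ample. After shrinking $B$, there is a flat projective $X\to B$ with relatively movable divisors $H$ and $G$ such that the following holds at every geometric point $b$. The variety $X_b$ is normal, locally factorial and rational, $\Cl(X_b)=\Z H\oplus\Z G$, and the following are equivalent.
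\begin{enumerate}[(1)]
\item $X_b$ is a Mori dream space.
\item $R(X_b;H,G)$ is finitely generated.
\item $\bigoplus_{a\in\Z,\,m\ge0}H^0(Z_b,aH+mL)$ is finitely generated.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct $X$ over the function field of $B$. Replace $H$ by a multiple and embed $Z\subset\PP^r$ with codimension $c>\dim Z$. For $l\gg0$, the line bundle $\mathcal I=\OO_Z(K_Z-L+lH)$ is a quotient of the conormal bundle, because $N_Z\otimes\mathcal I$ is globally generated of rank greater than $\dim Z$. This quotient defines a double structure $Z_2\subset\PP^r$ in which $Z$ has ideal $\mathcal I$. It is a local complete intersection, and $\omega_{Z_2}|_Z=L-lH$.

Let $f=(f_1,\dots,f_c)$ be general forms of degree $\delta\gg0$ vanishing on $Z_2$. Near $Z$, write $f=Ag$, where $g$ is a system of $c$ local equations of $Z_2$. Let $\Sigma$ be the linked scheme. Its ideal is $(f):I_{Z_2}$, which is $(f,\det A)$ near $Z$. By Bertini's theorem, $\Sigma\setminus Z$ is smooth and irreducible of codimension $c$. On $Z$, the matrix $A$ degenerates along a divisor, and it has corank at most one outside a subset of codimension at least two.

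Let $X$ be the normalized blow-up of $\Sigma$, with exceptional Cartier divisor $E$. The ideal of $\Sigma$ has $c$ generators where $A$ has corank one, and at most $c+1$ generators everywhere. Hence the preimage of $\Sigma\cap Z$ has dimension at most $r-2$. It follows that $E$ is a prime divisor, that $\Cl(X)=\Z H\oplus\Z E$, and that $X$ is locally factorial.

Put $G=\delta H-E$. The $f_i$ give sections $y_i$ of $G$, with base ideal $\mathfrak y$. Their common zeros lie in the chart of the blow-up where $\det A$ generates the ideal. There $y=f/\det A$, so $g=\operatorname{adj}(A)y$. Along $y=0$, these equations define a complete intersection on which $(y,\det A)$ is a regular sequence. They therefore define the chart near $y=0$. The chart is normal there, being Cohen--Macaulay and regular in codimension one. Thus $y_1,\dots,y_c$ is a regular sequence on $X$ that cuts out a copy of $Z_2$. In particular, $G$ is movable. Since $E|_Z$ is the divisor of $\det A$,
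\[
G|_Z=L-\bigl(l+(c-1)\delta-r-1\bigr)H .
\]
Taking $l$ and $\delta$ large, we may assume that $-G|_Z$ is ample and, by Fujita vanishing, that
\begin{equation}\label{eq:van}
H^1(Z,\mathcal M)=H^1(Z,T_Z\otimes\mathcal M)=0
\end{equation}
for $\mathcal M=\OO_Z(-(i+1)G)$ and $\mathcal M=\mathcal I(-iG)$, for all $i\ge0$. All these properties spread over an open subset of $B$; for \eqref{eq:van}, use relative Serre vanishing. We now work on one geometric fiber.

Let $\mathcal S=\bigoplus_{a\in\Z,\,m\ge0}H^0(Z,aH+mG)$. This is the ring in (3) with a new grading, and its graded pieces with $m>0$ vanish unless $a>0$. We claim that $\mathcal S$ is integral over the image $\overline R$ of $R(X;H,G)$.

Let $J$ be the ideal of $Z$ in $X$. The successive quotients of $J\supset\mathfrak y\supset J\mathfrak y\supset\mathfrak y^2\supset\cdots$ are sums of the sheaves $\mathcal M$. By \eqref{eq:van}, each thickening $V(\mathfrak y^i)$ retracts to $Z$, and its line bundles are pulled back from $Z$. So every element of $\mathcal S$ extends to every thickening.

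Let $X'\subset X\times\PP^{c-1}$ be the blow-up of $\mathfrak y$, and let $P$ be the pullback of $\OO_{\PP^{c-1}}(1)$. Fujita vanishing gives an $m_0$ such that
\[
H^1\bigl(X,\mathfrak y^{m-m_0}(aH+mG)\bigr)=H^1\bigl(X',aH+m_0G+(m-m_0)P\bigr)=0
\]
for all large $a$ and $m$. Hence every homogeneous element of $\mathcal S$ with $m>0$ has a power in $\overline R$. For $m=0$ the same follows from Serre vanishing. This proves the claim, and with it (2)$\Rightarrow$(3). The implication (1)$\Rightarrow$(2) is clear.

Assume (3). Then $\overline R$ is finitely generated, and $\mathcal S$ is finite over it. So is $\mathcal S'=\bigoplus_{a\in\Z,\,m\ge0} H^0(Z,\mathcal I(aH+mG))$, which embeds in a shift of $\mathcal S$. Filter $H^0(X,aH+mG)$ by the ideals above, stopping at $\mathfrak y^m$. The initial forms make up $\overline R[y]$-submodules of $\mathcal S[y]$ and $\mathcal S'[y]$, and these submodules are finitely generated. The last steps of the filtrations form the ring
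\[
\bigoplus_{a\in\Z,\,m\ge0} H^0\bigl(X,\mathfrak y^m(aH+mG)\bigr)=R(X';H,P).
\]
There are no terms with $a<0$, because $X'\to\PP^{c-1}$ has positive-dimensional fibers. This ring is finitely generated, since $H$ and $P$ are semiample.

Lifting generators shows that the part $m\ge0$ of the Cox ring is finitely generated. The part $m\le0$ is generated by the coordinates of $\PP^r$ and the equation of $E$. This proves (1).
\end{proof}

\subsection{Negative formal schemes}

Our formal schemes are Zariski locally completions of normal varieties along closed subsets. Let $\V$ be one, with geometrically connected proper reduced subscheme $W$. We call $\V$ \emph{negative} if it carries a line bundle that is ample on $W$, and an ideal of definition $\mathfrak a$ such that $\OO(1)$ is ample on $\Proj\bigoplus_i\mathfrak a^i/\mathfrak a^{i+1}$. Negativity passes to normal blow-ups with centers supported in $W$.

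\begin{lemma}\label{lem:contract}
If $\V$ is negative, then $A=H^0(\V,\OO)$ is a complete Noetherian normal local ring. Moreover, $\V$ is the completion of a projective morphism $V\to\Spec A$ that is an isomorphism over the punctured spectrum $A^\circ$.
\end{lemma}

\begin{proof}
For $i\gg0$, the sheaf $\mathfrak a^i/\mathfrak a^{i+1}$ is globally generated and has no higher cohomology. So the graded ring of the complete filtration $H^0(\mathfrak a^i)$ agrees in large degrees with the finitely generated ring $\bigoplus H^0(\mathfrak a^i/\mathfrak a^{i+1})$. Thus $A$ is Noetherian, and $\mathfrak a^i$ is globally generated for $i\gg0$.

Grothendieck's existence theorem now gives $V$. On the blow-up of $\mathfrak a$, the bundle $\OO(1)$ is ample over $A$ and trivial over $A^\circ$. Hence $V$ is finite over $A^\circ$. Since $H^0(V,\OO)=A$, the lemma follows.
\end{proof}

We use two algebraization theorems. A complete normal local $K$-algebra with residue field $K$ and an isolated singularity is the completion of a $K$-variety at a point \cite[Theorem 3.8]{Artin}. A finite module over it that is locally free on the punctured spectrum descends to an \'etale neighborhood of that point \cite[Th\'eor\`eme 3]{Elkik}.

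\begin{proposition}\label{prop:global}
Let $B$ be an integral $\Q$-variety. Let $\V\to B$ be locally the completion of a smooth $B$-scheme of relative dimension at least two, with reduced subscheme proper over $B$ and with negative fibers. Let $L$ be a line bundle on $\V$, and put $A_b=H^0(\V_b,\OO)$. After shrinking $B$, there are data as in Proposition \ref{prop:link} for which (3) holds at $b$ if and only if $\bigoplus_{m\ge0}H^0(A_b^\circ,L^m)$ is finitely generated over $A_b$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:contract} over the function field of $B$. The scheme $V$ and its line bundle are determined by the modules of sections of two very ample line bundles, and these modules are invertible on $A^\circ$. Algebraize $A$ and the two modules, compactify, and resolve the singularities away from the given point $o$. We obtain a normal projective variety $V_0$ that is smooth away from $o$. We also obtain a resolution $V_1\to V_0$ with a line bundle $L$ whose completion over $o$ is the generic fiber of $(\V,L)$. Spread these data over an open subset of $B$.

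The completions agree on every fiber, by Grauert's argument \cite{Gra}. Indeed, after shrinking $B$, there is an $i_0\ge2$ such that $\mathfrak a^i/\mathfrak a^{i+1}$ and $T_{\V/B}\otimes\mathfrak a^i/\mathfrak a^{i+1}$ have no $H^1$ on any fiber for $i\ge i_0$. Spread out the isomorphism modulo $\mathfrak a^{i_0}$. On each fiber, it then extends order by order, together with the isomorphism of line bundles. It therefore suffices to consider the sheaf of algebras $\bigoplus L^{[m]}$ on the fibers of $V_0$, where $L^{[m]}$ is the reflexive extension of $L^m$ across $o$.

Choose a resolution $\pi\colon V'\to V_0$ that is an isomorphism away from $o$ and has a $\pi$-ample exceptional divisor. Extend $L$ to $L'$ on $V'$ so that $-L'$ is $\pi$-ample. The negativity lemma gives $\pi_*(mL')=L^{[m]}$. Choose $D$ ample on $V_0$ such that $H'=\pi^*D-L'$ is ample and $L^{[1]}(D)$ is globally generated. These properties again hold on all fibers after shrinking $B$.

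The ring $R(V';H',\pi^*D)$ is finitely generated. If $R(V';\pi^*D,L'+2\pi^*D)$ is finitely generated, then so is $\bigoplus L^{[m]}$, by localization. Conversely, suppose that $\bigoplus L^{[m]}$ is finitely generated. On its $\Proj$, the class $L+D$ is ample over $V_0$ and has no base points outside the fiber over $o$. It is therefore nef, and $L+2D$ is ample.

Thus $R(V';H',L'+2\pi^*D)$ is finitely generated if and only if $\bigoplus L^{[m]}$ is. Take $Z=V'\times\PP^1$, with the ample bundle $H'\boxtimes\OO(1)$ and the pullback of $L'+2\pi^*D$. The factor $\PP^1$ removes all degrees $a<0$ in (3) and does not affect finite generation.
\end{proof}

\subsection{Toric gluing along a graph}\label{sec:glue}

Let $\Gamma$ be a finite connected simple graph whose edges have colors in $\{1,\dots,q\}$, where $q\in\{2,3\}$. Edges with a common vertex have different colors. Consider a lattice $M$ of vectors $\mu=(a,u)$, consisting of \emph{blocks} $a=(a_1,\dots,a_q)\in(\Z^g)^q$ and a vector $u$ of \emph{passive coordinates}. To an edge of color $c$ we attach an involution of $M$, called \emph{transport}. It changes only the block $a_c$:
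\begin{equation}\label{eq:transport}
a_c\longmapsto\sum_{c'\ne c}E_{c'}a_{c'}-a_c .
\end{equation}
The matrices $E_{c'}$ depend on the edge, and all their entries are integers at least $10$. We write $\one$ for a vector of ones. As an element of $M$, it has $u=0$.

We always choose the matrices as follows. Let $g=g_0+2$. Define $\iota\colon\Z^{g_0}\to\Z^g$ by $\iota(\mathbf e_i)=\mathbf e_i-\mathbf e_{g-1}$, and define $\pr\colon\Z^g\to\Z^{g_0}$ by $\pr(x)_i=x_i-x_g$. Given integral matrices $E^0$ of size $g_0$, take one large integer $e$ for the whole graph. Let $p$ be the linear form such that $p(\one)=1$ and the first $g-1$ coefficients of $ep$ equal $\lfloor e/g\rfloor$. Put
\[
E=\iota E^0\pr+\,e\,\one p .
\]
Then the \emph{principal coordinates} $p_c=p(a_c)$ obey \eqref{eq:transport} with $e$ in place of $E$. The \emph{secondary coordinates} $\pr(a_c)$ obey it with $E^0$ in place of $E$. When we specify a block by these coordinates, we mean the block $p_c\one+\iota(\pr a_c)$. Transport preserves blocks of this form.

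For an integer $\kappa\ge1$, let
\[
\mathcal C=\{(a,u)\mid u\ge0,\ a\ge\kappa\,(\textstyle\sum_iu_i)\one\}.
\]
To each vertex attach the affine space $\Spec k[\mathcal C\cap M]$. By \eqref{eq:transport}, the spaces at the two ends of an edge are the charts at two opposite fixed points of a split vector bundle over $(\PP^1)^g$. The conormal line bundles of its zero section have degree at least $10$ on each factor. Gluing the completions along these zero sections gives a smooth formal scheme $Y^0$. If $z_1$ and $z_2$ are the functions corresponding to two passive coordinates, we may also twist the gluing on each edge by a constant linear change of $(z_1,z_2)$.

\begin{lemma}\label{lem:Y0}
The formal scheme $Y^0$ is negative.
\end{lemma}

\begin{proof}
The invertible ideal generated at each vertex by $\chi^{\one}$ is ample on the zero sections. Blow up the vertices and then the strict transforms of the zero sections. Call the exceptional divisors $F_v$ and $F_e$, and put $F=4\sum F_v+\sum F_e$.

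The divisor $F_v$ is a projective space blown up along at most three disjoint linear spaces, and $-F$ is ample on it. On $F_e$, the divisor $-F$ is the tautological class of a sum of line bundles on the blow-up of $(\PP^1)^g$ at two points. These bundles have degrees at least $10$ and multiplicity $3$ at both points, so they are ample.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\mathcal F$ be a free group of finite rank, let $g_0$ be even, and let $\varrho\colon\mathcal F\to\mathrm{SL}_{3g_0}(\Z)$ be a representation. There are a graph with $q=3$ and fundamental group $\mathcal F$, and matrices $E^0$, for which the secondary coordinates have monodromy $\varrho$.
\end{lemma}

\begin{proof}
Start with a tree on which $E^0=0$, and join its leaves in pairs by paths. It is enough to realize any element of $\mathrm{SL}_{3g_0}(\Z)$ along such a path. Every block elementary matrix is a product of two transports of one color, and these matrices generate the group. To keep adjacent colors different, insert where needed four edges of colors $c,c',c,c'$ with $E^0=0$. Their total transport on the secondary coordinates is trivial.
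\end{proof}

\subsection{Words and Laurent polynomials}

The Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} states that every computably enumerable subset of $\Z^r$ is a coordinate projection of the set of integer zeros of an integral polynomial.

\begin{lemma}\label{lem:words}
There are a free group $\mathcal F$ of finite rank, an action $\gamma\mapsto g_\gamma$ of $\mathcal F$ on $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ by affine maps, an integral representation $\varrho$ of determinant one, an integral vector $\mathbf x$, and an integral linear form $\theta$ with the following properties.
\begin{enumerate}[(1)]
\item We have $\theta(\varrho(\gamma)\mathbf x)\ge0$ for all $\gamma$. We call $\gamma$ \emph{marked} if equality holds.
\item The elements $g_\gamma(0)$ with $\gamma$ marked are exactly the nonzero Laurent polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a free subgroup $\mathcal F_0\subset\mathrm{SL}_2(\Z)$ of rank $n+1$ act through $x\mapsto x+1$ and $x\mapsto t_ix$. The orbit of $0$ is the whole ring. The set of matrices $\gamma\in\mathcal F_0$ with $g_\gamma(0)\ne0$ is computably enumerable. So it is the projection of the zero set of a polynomial $F$ on $\Z^4\times\Z^s$.

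Form $\mathcal F$ by adding $s$ free generators that act trivially on the ring. Then $\mathcal F$ surjects onto $\mathcal F_0\times\Z^s$. The function $F^2$ is a matrix coefficient of the translation action on polynomials of bounded degree.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{A family of formal schemes}

We use two graphs. Transport around the first produces vectors with a dense set of directions. These directions single out the loops of the second graph, whose monodromy is given by Lemma \ref{lem:words}. Call a linear form \emph{positive} for a graph if all its coefficients on the blocks of that graph are positive.

\begin{construction}\label{con:linear}
\emph{Step 1: the first graph.} Let $K=\Q(\sqrt2)\subset\R$, $\epsilon=3+2\sqrt2$ and $\rho=\epsilon^{-2}$. Put
\[
R_i=\begin{pmatrix}i-\sqrt2&-1\\1&0\end{pmatrix}\quad(i=1,2),\qquad R=R_1\oplus R_2 .
\]
The eigenvalues of $R_i$ have modulus one. They are not roots of unity, since the conjugate trace $i+\sqrt2$ exceeds $2$. They generate different quadratic extensions of $K$ for $i=1,2$, since the product of the two discriminants is $14$. Hence an eigenvalue of $R_1$ and an eigenvalue of $R_2$ are multiplicatively independent.

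It follows that the points $(x_1,\dots,x_4)=R^{2l}(1,0,1,0)$ are dense in a product of two ellipses as $l\to\infty$ in any arithmetic progression. Put $\xi_l=(x_1x_3,x_1x_4,x_2)\in\R^3$. These vectors are bounded and bounded away from zero. Along any such progression, every ray of $\R^3$ contains one of their limit points.

Let $\Lambda$ be the direct sum of the dual of $\OO_K[x_1,\dots,x_4]_{\le8}$ and a copy of $\OO_K$. Let $D$ act by $\epsilon^{-1}R$ on the first summand and by $\epsilon^{-2}$ on the second. Let $\Gamma_1$ be a cycle of length ten with $q=2$. Take $\Z^{g_0}=\Lambda$, $E^0=D+D^{-1}$, and $e=\epsilon^s+\epsilon^{-s}$ with $s\ge3$ large. Let $M'$ be the lattice of blocks, and put $\lambda=\epsilon^{2s}$. Let $v_0,\dots,v_4$ be the even vertices, and let $\mathsf T$ be the transport from one of them to the next, along the colors $1,2$.

Let $f=(\mathrm{ev}_{(1,0,1,0)},1)$. We regard it as an element of the summand of $\Lambda\otimes_\Z K$ on which the two actions of $\OO_K$ agree. Put
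\[
\rr=c_1(\one,\epsilon^{-s}\one)+c_2(\iota f,\iota Df),\qquad c_1\in K_{>0},\quad c_2\in\Q_{>0}.
\]
Taking traces shows that $\rho^{2l}$, and $\rho^lF(\xi_l)$ for any rational polynomial $F$ of degree at most four, are the values at $\mathsf T^l\rr$ of fixed rational linear forms on $M'$.

Let $\phi$ be a rational multiple of the trace form for $F=1$, and let $P$ be a positive rational multiple of $p_1+p_2$. Choose the constants so that $\rr\in M'\otimes\OO_K$ and
\[
P(\mathsf T^l\rr)=\lambda^{-l},\qquad \phi(\mathsf T^l\rr)=2\rho^l .
\]
Take $c_2/c_1$ so large that $P\pm\phi$ are positive, and put $h_1=P+\phi$. For every $\mu$, the sequence $P(\mathsf T^l\mu)$ is a linear combination of $\lambda^{\pm l}$, and $\phi(\mathsf T^l\mu)$ is a linear combination of $\rho^{\pm l}$.

Put $\rr_+=\rr$ and $\rr_-=\sqrt2\,\rr$. With a bar denoting Galois conjugation, define the integral linear maps
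\[
\rr_\pm(m,\omega)=\tfrac12\bigl(m+\omega/\sqrt2\bigr)\rr_\pm+\tfrac12\bigl(m-\omega/\sqrt2\bigr)\overline{\rr}_\pm .
\]

\emph{Step 2: the second graph.} Add trivial summands to the representation $\varrho$ of Lemma \ref{lem:words} and apply Lemma \ref{lem:mono}. This gives a graph $\Gamma_2$ with a base vertex $o$. Add to each block one more secondary coordinate $\eta_c$, with $E^0=e'$ on all edges. Here $e'$ exceeds by at least $10$ the sup norms of all the other secondary transports. Put $G_0=2e'+1$, and take $e>G_0^2$ large for this graph.

Multiply the forms $\eta_c$ and $\theta$ by a small positive rational number, and divide $\mathbf x$ by the same number. We may then assume that $A_c=p_c+\eta_c$ has positive coefficients on its block and that $Q/6+\theta$ is positive, where
\[
Q=p_1+p_2+p_3,\qquad h_2=A_1+A_2+A_3 .
\]
Let $M''$ consist of the blocks and three passive coordinates $\zeta,r_1,r_2$. Put $d=r_1+r_2$ and $\psi=h_2-4\zeta+r_1$.

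For both graphs we use the lattice $M=M'\oplus M''\oplus\Z$, whose last coordinate is called $\omega$. All coordinates other than the blocks of the graph in question are passive. We write $|\mu|$ for the sup norm, and $\|\mu\|$ for the sup norm with $\omega$ omitted.

\emph{Step 3: the test vectors.} Transport in $\Gamma_2$ preserves the Lorentzian form on $\mathbf p=(p_1,p_2,p_3)$ given by
\[
\langle\mathbf p,\mathbf p\rangle=\frac{e(p_1p_2+p_1p_3+p_2p_3)-p_1^2-p_2^2-p_3^2}{3(e-1)} .
\]
It also preserves the forward cone, which contains $\one$. We have $\langle\mathbf p,\one\rangle=Q/3$, and $-Q/3\le p_c\le Q$ on the closed forward cone.

Put $\sq(\xi)=2\langle\xi,\one\rangle\xi-\langle\xi,\xi\rangle\one$ and $\Psi=\sq\circ\sq$. Then $\langle\sq\xi,\sq\xi\rangle=\langle\xi,\xi\rangle^2$. The map $\sq$ sends nonzero vectors to nonzero vectors of the closed forward cone. It maps the open cone onto itself, since it doubles hyperbolic distances from $\one$.

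By Step 1, there is a rational linear map $\Theta\colon M'\to M''$ such that $\Theta\mathsf T^l\rr$ has
\[
\mathbf p=c_3\bigl(\rho^l\Psi(\xi_l)+\rho^{2l}\one\bigr),\qquad d=c_3\,\rho^l\langle\xi_l,\xi_l\rangle^2 .
\]
We define its other components by $r_1=0$ and $\eta_1=\eta_2=\eta_3=\zeta=Q$, and by taking the $\varrho$-component to be $d\,\mathbf x$. Choose the positive integer $c_3$ so that $\Theta$ is integral, and extend $\Theta$ by zero to $M$. Note that $\psi\circ\Theta=0$. For $l\ge0$, put $\mathbf t_l=\mathsf T^l\rr+\Theta\mathsf T^l\rr$.

\emph{Step 4: the inequalities.} For a large integer $C$, consider the inequalities
\begin{align}
&P\ge0,\quad \|\mu\|\le Ch_1 &&\text{at }v_0,\dots,v_4,\label{eq:I}\\
&Q\ge0,\quad h_2+2A_c\ge0,\quad h_2\ge3\zeta,\quad\|\mu\|\le Ch_2&&\text{at all vertices of }\Gamma_2,\label{eq:II}\\
&r_2\le Q/6+\theta&&\text{at }o.\label{eq:III}
\end{align}
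They express the nonnegativity of finitely many positive rational forms.

\emph{Step 5: the links.} Choose $J\in\mathrm{GL}(M')$ such that $(P-\phi)\circ J$ is a positive multiple of $h_1$, and extend it by the identity to $M$. We add three edges, called \emph{links}. Each carries a bijection $y\mapsto y'$ of $M$, depending on an integer $m$, and a function $\ell$:
\[
\begin{array}{c|c|c|c}
\text{link}&\text{from, to}&y'&\ell\\ \hline
0&v_0,\ o&y+\Theta y&(P+\psi)(y)=(P+\psi)(y')\\
+&v_1,\ v_3&Jy+\rr_+(m,\omega(y))&h_1(y)\\
-&v_2,\ v_4&Jy+\rr_-(m,\omega(y))&h_1(y)
\end{array}
\]
The six ends of the links are the \emph{ports}. At either end, we view $\ell$ as a linear function of $m$ and of the vector at that end. Its restriction to $m=0$ is positive for the graph containing that end.
\end{construction}

Suppose that the transports of a vector satisfy \eqref{eq:II} along a path. Here and below, paths do not backtrack. At an edge of color $c$, the two values of $Q$ have sum $(e+2)(Q-p_c)$, so $Q-p_c\ge0$. Hence the new value of $h_2$ is at least $(e'+1)h_2-(e'+2)A_c$. Adding this bound for two colors and using $h_2+2A_c\ge0$ for the third gives
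\begin{equation}\label{eq:valley}
h_2(v^-)+h_2(v^+)\ge(e'/2-1)h_2(v)\ge4h_2(v)
\end{equation}
for three consecutive vertices $v^-,v,v^+$. The same computation shows that $Q$ is convex along paths when $\mathbf p$ lies in the forward cone.

\begin{lemma}\label{lem:tests}
For large $C$, the vectors $\mathsf T^l\rr$ with $l\in\Z$ satisfy \eqref{eq:I}. The transports of $\mathbf t_l$ from $o$ to the vertices of the universal cover of $\Gamma_2$ satisfy \eqref{eq:II}, for any $r_1,r_2\ge0$ with sum $d$. The entries of all these vectors are uniformly bounded below, and their passive coordinates are bounded.

For each $l\ge0$, we have $d\le Q/6+\theta$ at all lifts of $o$ with at most one exception. The path to an exception is marked.
\end{lemma}

\begin{proof}
We have $\|\mathsf T^l\rr\|=O(\rho^l)$ for $l\ge0$. As $l\to-\infty$, the term with factor $\lambda^{-l}$ dominates. This proves the assertions about $\rr$.

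Consider the transport of $\mathbf t_l$ along a path of length $s$. Its principal part lies in the forward cone. All $\eta_c$ are at least $\zeta$, and the most recently changed one is at least $(e'-1)^s\zeta$. Moreover, $\zeta$ is comparable to $\rho^l$. This gives \eqref{eq:II}.

For the lower bound, first transport only $\rho^l\Psi(\xi_l)$. If its newest coordinate is negative, then $Q$ has just decreased. By convexity, $Q$ is then at most its initial value, so that coordinate is at least $-O(\rho^l)$. The newest coordinate of the transport of $\one$ is at least $(e-1)^s\ge G_0^{2s}$. Hence all entries of the newest block are at least
\[
c_3(\rho^lG_0^s)^2-O(\rho^lG_0^s),
\]
which is bounded below.

At an exception we have $d>Q/6$. So the transport of $\Psi(\xi_l)$ is at hyperbolic distance less than $\cosh^{-1}2$ from $\one$. Two exceptions would give a nontrivial transport of $\one$ whose product with $\one$ is less than $7$. That product is at least $(2e+1)/3$, so there is at most one exception. Finally, $\theta<d$ forces the path to be marked.
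\end{proof}

\begin{construction}\label{con:formal}
We work over $\Spec\Q[t_1^{\pm1},\dots,t_n^{\pm1}]$. Choose $\kappa$ so large that $h_1$, the forms in \eqref{eq:I}--\eqref{eq:III}, and the forms $\ell|_{m=0}$ lie in the interior of $\mathcal C^\vee$ for the relevant graph. Form the schemes $Y^0$ of Section \ref{sec:glue} for $\Gamma_1$ and $\Gamma_2$. On $\Gamma_2$, twist the functions $z_1,z_2$ corresponding to $r_1,r_2$ so that $z_1/z_2$ has monodromy $g_\gamma$.

At each port $\pi$, choose a small cone $\tau_\pi$ around $\ell|_{m=0}$ as follows. Take a basis $w_0,\dots,w_r$ of $M^\vee$ with $w_0$ on this ray. For a large integer $b$, let $\tau_\pi$ be spanned by the vectors $bw_0+w_i$ for $i\ge1$ and by $bw_0-\sum_{i\ge1}w_i$. Its toric variety $U_\pi$ is the cone over a Veronese variety, so all proper faces of $\tau_\pi$ are regular. We make the choices at the two ends of a link correspond under $y\mapsto y'$. Let $\mathbf e\in M$ be the vector with $(r_1,r_2)=(1,-1)$ and all other entries zero. At $o$ we have $\ell(\mathbf e)=1$, so we may assume that $\mathbf e\in\tau_\pi^\vee$.

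At each vertex, choose a projective subdivision of $\mathcal C^\vee$ that leaves its boundary unchanged. We require that it contain the rays of the relevant forms in \eqref{eq:I}--\eqref{eq:III}, that it contain $\tau_\pi$ if the vertex is a port, and that all its other cones be regular. To obtain it, first insert $\tau_\pi$ and then perform star subdivisions outside $\tau_\pi$. Let $H_1\ge0$ be an integral strictly concave support function that vanishes on the boundary rays. Let $Y$ be the resulting modification of the disjoint union of the two schemes $Y^0$.

By Lemma \ref{lem:tests}, for each graph there is a lattice vector $\mathbf c=(c\one,u)\in\mathcal C$, with $\zeta=r_1=r_2=\omega=0$, that has the following property. We have $\mu+\mathbf c\in\mathcal C$ whenever $\omega=\sqrt2$ and the rest of $\mu$ is $0$, $1$ or $\sqrt2$ times a vector of that lemma.

Let $L$ be the line bundle on $Y$ of functions with poles of order at most $L(w)$ along each ray $w$, where:
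\begin{itemize}
\item $L(w)=0$ for the forms in \eqref{eq:I}--\eqref{eq:III};
\item $L(w)=w(\mathbf c_\pi)$ for the rays of $\tau_\pi$;
\item $L(w)=w(\mathbf c)$ for all other rays.
\end{itemize}
Here $\mathbf c_\pi\in\mathbf c+\tau_\pi^\vee$ are lattice vectors, chosen so that the vectors $-\mathbf c_\pi$ at the two ends of a link correspond for $m=1$.

For a large integer $N_1$, the functions of order at least $N_1w(\one)+H_1(w)$ along each ray $w$ form an ample line bundle $H$ on $Y$. Consider the total space of $H^{-1}$, completed along the zero section. We write its functions as sums of terms $fz^j$, with $f$ a section of $H^{j/N_1}$. A monomial $\chi^\mu z^j$ with $j\ge0$ is a regular section of $L^m$ over a vertex exactly when
\begin{equation}\label{eq:reg}
w(\mu-j\one)\ge\frac{j}{N_1}H_1(w)-mL(w)\quad\text{for all rays $w$ at that vertex.}
\end{equation}
In particular, both $\mu-j\one$ and $\mu$ then satisfy \eqref{eq:I}--\eqref{eq:III}.

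On $\tau_\pi$, the function $w(\one)+H_1(w)/N_1$ is evaluation at a vector $\mathbf h_\pi=\one+O(1/N_1)$. The \emph{datum} of $\chi^\mu z^j$ at $\pi$ is the pair $(y,j)$ with $y=\mu-j\mathbf h_\pi$. The inequalities for the rays of $\tau_\pi$ say that $y+m\mathbf c_\pi\in\tau_\pi^\vee$.

Finally, let $N$ be large and sufficiently divisible. For each link, glue the charts $U_\pi\times\mathbb A^1$ at its two ends into a $U_\pi$-bundle over $\PP^1$, together with the line bundle $L$. The gluing identifies the monomial with datum $(y,j)$ and the monomial with the \emph{opposite datum} $(y',j')$, where
\begin{equation}\label{eq:link}
j+j'=N\ell .
\end{equation}
The vertices of the cones $U_\pi$ form a curve $\PP^1$. Let $W$ be the union of these three curves and the reduced subscheme of $Y$. The completions of our charts along $W$ form a formal scheme $\V$ with a line bundle $L$.
\end{construction}

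\begin{lemma}\label{lem:neg}
For large $N$, all fibers of $\V$ are negative. The blow-up of $\V$ along the three curves is smooth.
\end{lemma}

\begin{proof}
The bundle $H$ and the bundles $\OO(1)$ on the three curves glue to a line bundle that is ample on $W$. By Lemma \ref{lem:Y0}, the components of $Y$ are negative, say with ideal $\mathfrak a$. Let $\mathfrak b$ be the sum of $\mathfrak a$ and the ideal of the zero section. Its graded algebra is $\operatorname{gr}\mathfrak a\otimes\operatorname{Sym}H$, whose $\Proj$ has ample $\OO(1)$.

Let $\mathfrak i$ be the ideal of the three curves, and blow up $\mathfrak b^i\mathfrak i$. Over the reduced subscheme of $Y$, the bundle $\OO(1)$ is ample for some $i$ independent of $N$. Over each curve it is relatively ample. There $\mathfrak i/\mathfrak i^2$ is a sum of copies of $\OO(cN)$ for a constant $c>0$, so increasing $N$ only twists $\OO(1)$ by a positive bundle from the curve. Hence $\OO(1)$ is ample for large $N$.

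The last assertion holds because blowing up its vertex resolves $U_\pi$.
\end{proof}

Fix a geometric point $t$ with values in a field $k$, and put $\mathcal R=\bigoplus_{m\ge0}H^0(\V_t,L^m)$. The next two subsections prove the following statement.

\begin{proposition}\label{prop:fiber}
For suitable $N_1$ and $N$, independent of $t$, the $\mathcal R_0$-algebra $\mathcal R$ is finitely generated if and only if $t_1,\dots,t_n$ are algebraically dependent over $\Q$.
\end{proposition}

\subsection{Sections and their exponents}

The remaining constants are chosen in the order $C_1\ll N_1\ll C_0\ll N$. Constants in $O(\cdot)$ are independent of all four. We write $o(x)$ for a quantity bounded by $\delta x$, where $\delta$ can be made as small as we wish by these choices.

Let $\mathcal T$ be the universal cover of the graph formed by $\Gamma_1$, $\Gamma_2$ and the links. Let $\widetilde\V$ be the corresponding cover of $\V_t$. Removing the links cuts $\mathcal T$ into \emph{pieces} of types $1$ and $2$. On a piece of type $2$, we trivialize the local system spanned by $z_1,z_2$. Each vertex $v$ of this piece then gives two points $0_v,\infty_v\in\PP^1(k)$, the zeros of its $z_1$ and $z_2$. If a loop $\gamma$ at $o$ leads from $v$ to $v'$, then
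\begin{equation}\label{eq:collide}
0_v=0_{v'}\quad\Longleftrightarrow\quad g_\gamma(0)\text{ vanishes at }t .
\end{equation}

A \emph{weight} on a piece consists of real numbers $m,j\ge0$ and of vectors $\mu_v\in M_\R$ related by transport. In type $2$, it records only the sum $d$ of $r_1$ and $r_2$. We call $m$ the \emph{degree}.

A \emph{state} of type $1$ is a weight that satisfies \eqref{eq:reg} at all vertices. A state of type $2$ is a weight together with a \emph{mass function} $\Delta\colon\PP^1(k)\to\R_{\ge0}$ of total mass at most $d$. We require \eqref{eq:reg} at each vertex $v$ both for $r_1=\Delta(0_v)$ and for $r_2=\Delta(\infty_v)$. The first of these two choices defines $\mu_v$ and the datum at a port.

The \emph{size} of a state at $v$ is $j+|\mu_v|$. A \emph{system} is a choice of states of one degree on all pieces, with opposite data at the two ends of each link. States and systems can be added. In taking limits, we keep only the masses at countably many specified points, including all $0_v$ and $\infty_v$. Systems of a fixed degree with bounded size at one vertex then form a sequentially compact set.

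On a piece, a section of $L^m$ is a convergent sum of weight \emph{components}, each of which is regular. A component is a monomial in type $1$, and a monomial times a binary form in $z_1,z_2$ in type $2$. A nonzero component defines a state, whose mass function is the divisor of the form. At a port, its monomials have data $(y+i\mathbf e,j)$ with $i\ge0$, where $(y,j)$ is the datum of the state, and $i=0$ occurs. Sections on the pieces glue exactly when monomials with opposite data have equal coefficients.

We now identify the directions in which propagation meets no obstruction. Call a datum \emph{fast} if $j\ge C_0(|y|+m)$. Call it \emph{steep} if $m=0$, $y\in\tau_\pi^\vee$ and $j\ge N\ell/2$. Steep data are fast, and they form a convex cone.

An oriented link \emph{escapes} if the datum at its endpoint is fast. An oriented edge of color $c$ \emph{escapes} if, at its endpoint, \eqref{eq:reg} holds for the boundary rays and the largest entry $\alpha$ of $a$ lies in $a_c$ and satisfies
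\[
\alpha\ge3j,\qquad\alpha\ge C_1(m+|u|).
\]
In type $2$, we compute $|u|$ with $d$ in place of $r_1,r_2$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}[(1)]
\item Beyond an escaping edge of a piece, \eqref{eq:reg} holds for all $r_1,r_2\ge0$ with sum $d$, and the sizes grow geometrically. At every port there, the opposite datum is fast and has $j'\ge\max(2j,N\ell/2)$.
\item A fast datum at a port $\pi$, with vertex $v$, determines a weight on its piece. In type $2$, take $\Delta=r_1[0_v]+r_2[\infty_v]$. This \emph{monomial state} satisfies all the inequalities \eqref{eq:reg}, except possibly those for $\tau_\pi$. All edges of the piece that leave $v$ escape.
\end{enumerate}
\end{lemma}

\begin{proof}
At the endpoint of an escaping edge, the entries of $a-j\one$ are at least $-O(m+|u|)$. By \eqref{eq:transport}, all entries of the next new block are at least $10\alpha-\alpha-O(m+|u|)\ge8\alpha$. So the next edge escapes too.

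Every interior ray $w$ satisfies $w(\mu-j\one)\ge c\alpha$ for a constant $c>0$, which implies \eqref{eq:reg}. In the same way, $\ell\ge c'(|y|+m+j)$ at a port. Now (1) follows from \eqref{eq:link}.

In (2), we have $\mu_v=j\mathbf h_\pi+y$. By strict concavity, $(\mu,j,m)=(\mathbf h_\pi,1,0)$ satisfies \eqref{eq:reg} strictly for all rays outside $\tau_\pi$. These inequalities therefore hold for $\mu_v$ when $C_0$ is large. Since $\mu_v=j\one+o(j)$ and $m=o(j)$, every edge of the piece that leaves $v$ escapes.
\end{proof}

By iteration, a fast datum \emph{propagates} to matching states on the whole half of $\mathcal T$ that it enters. If the datum is nonzero, their sizes tend to infinity. Steep data propagate through steep data. Likewise, a regular monomial with nonzero fast datum extends to a section on that half of $\widetilde\V$ which tends to zero at infinity. To see this, extend each of the finitely many monomials that occur at each subsequent port.

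The next lemma passes from sections to systems. For $x\in\PP^1(k)$ and two states on one piece, write $\sigma'\preceq_x\sigma$ if there is a state $\varepsilon$ of degree zero such that $\sigma'+\varepsilon$ has the weight of $\sigma$ and has no more mass at $x$ than $\sigma$. In type $1$, omit the condition on masses. This relation is transitive.

\begin{lemma}\label{lem:descent}
Let $\sigma_0$ be a component of a section $s$ on $\widetilde\V$, and let $x\in\PP^1(k)$. There are a component $\sigma\preceq_x\sigma_0$ of $s$ and a system containing a state with the same weight and the same mass at $x$ as $\sigma$.
\end{lemma}

\begin{proof}
Call every port of a state \emph{$0$-good}. Call it \emph{$(i+1)$-good} if the opposite datum belongs to a state whose other ports are all $i$-good. This depends only on the datum at the port. By Lemma \ref{lem:growth}, it is preserved when we add a datum whose opposite is steep.

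We allow one port $\pi_0$ to be \emph{excluded}. In that case, we require in the definition of $\preceq_x$ that the opposite datum of $\varepsilon$ at $\pi_0$ be steep. Call a component $\sigma$ \emph{minimal} if no component $\sigma'\preceq_x\sigma$ has smaller $j$. Since $j$ is a nonnegative integer, there is a minimal component below any given one. We prove two statements by induction.
\begin{itemize}
\item[$(A_i)$] If a port of a component $\sigma$, with vertex $v$, is not $i$-good, then $\sigma'\preceq_{0_v}\sigma$ for some component $\sigma'$, where $\varepsilon$ is the monomial state of a nonzero steep datum at that port.
\item[$(B_i)$] If $\sigma$ is minimal, then there is a state with its weight and its mass at $x$ whose nonexcluded ports are all $i$-good.
\end{itemize}
Statement $(A_0)$ is empty.

Assume $(A_i)$, and let $\sigma$ be minimal. In type $1$, all its nonexcluded ports are then $i$-good. In type $2$, this holds for those with $0_v=x$. Applying $(A_i)$ repeatedly gives a component $\sigma^*$ whose nonexcluded ports are all $i$-good. Its weight differs from that of $\sigma$ by a sum of monomial states of steep data $(y,j)$ at nonexcluded ports.

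Replace each of these data by $(y+j\mathbf e/(2C_0),j)$. The new datum is fast and defines the same weight. Its opposite is steep, because $N\gg C_0$. Let $\varepsilon$ be the sum of the new monomial states. All opposite data of $\varepsilon$ are steep. Hence $\sigma^*+\varepsilon$ has the weight of $\sigma$, and its nonexcluded ports are $i$-good.

If $\sigma^*+\varepsilon$ has no more mass at $x$ than $\sigma$, then minimality gives $\sigma^*=\sigma$. Otherwise, lower its mass at $x$ to that of $\sigma$. Each inequality \eqref{eq:reg}, and the goodness of each port, depends only on the weight and on the mass at a single point. So the result is the state required in $(B_i)$.

Assume $(B_i)$, and let $\pi$ be a port of $\sigma$ that is not $(i+1)$-good. The opposite datum is that of a monomial of $s$ at the opposite port $\pi'$, with vertex $v'$. Exclude $\pi'$, take $x=0_{v'}$, and choose a minimal component below the component containing this monomial.

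The datum of the minimal component is again that of a monomial of $s$. So its opposite is the datum of a monomial of $s$ at $\pi$, and by $(B_i)$ this datum is $(i+1)$-good. It is obtained from the datum of $\sigma$ by subtracting a steep datum, by the definition of $\preceq_x$ and because the opposite of $(\mathbf e,0)$ is steep. The subtracted datum is nonzero, since $\pi$ is not $(i+1)$-good for $\sigma$. The component containing the new monomial is the $\sigma'$ required in $(A_{i+1})$.

Now apply $(B_i)$ with no excluded port, and pass to a limit as $i\to\infty$.
\end{proof}

We next pass from systems to sections. For a vertex $v$, let $U_v$ be the open part of $\widetilde\V$ lying over $v$ and over its edges and link, without their far endpoints. It is the completion of a toric variety, and these sets cover $\widetilde\V$. Let $I$ be the ideal of $W$. We consider real valuations $\nu$, trivial on $k$, that are centered on $U_v$ and have $\nu(I)>0$. We evaluate them on sections by means of a local generator of $L$.

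All nonzero linear forms in $z_1,z_2$ have the same value, except possibly those vanishing at one point $x=x(\nu)$. Thus the value of a component is a linear function $\nu(\sigma)$ of its weight and its mass at $x$, and it is nondecreasing in that mass. The inequalities \eqref{eq:reg} at $v$ and its neighbors express regularity on $U_v$. Hence $\nu(\sigma)\ge0$ for all states, and
\begin{equation}\label{eq:mono}
\sigma'\preceq_{x(\nu)}\sigma\quad\Longrightarrow\quad\nu(\sigma')\le\nu(\sigma).
\end{equation}

\begin{lemma}\label{lem:realize}
Let $\mathcal K\ni v$ be a finite subtree of $\mathcal T$, and let $D>0$. There are finitely many sections $F\in H^0(\widetilde\V,L^{m_F})$, with $m_F>0$ and tending to zero at infinity, that have the following property. Suppose that a system of degree one has size at most $D$ at $v$, and that all edges and links leaving $\mathcal K$ escape. If $\sigma$ is its state at $v$, then $\min_F\nu(F)/m_F\le\nu(\sigma)$ for every $\nu$ on $U_v$.
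\end{lemma}

\begin{proof}
Keep only the weights on the pieces meeting $\mathcal K$, and the masses at the points $0_{v'},\infty_{v'}$ with $v'\in\mathcal K$. Impose \eqref{eq:reg} and the matching conditions on $\mathcal K$, the bounds on total mass and size, and the escape conditions. The solutions form a finite union of rational polytopes. Discarding masses does not increase $\nu(\sigma)$, so it suffices to realize the vertices of these polytopes.

Take such a vertex. Make each total mass equal to $d$ by adding mass at an auxiliary point. We do this for two different auxiliary points, so that one of them differs from $x(\nu)$. After clearing denominators, Lemma \ref{lem:growth} gives a section $f_\Pi$ with a single component on each piece $\Pi$ meeting $\mathcal K$. At a link of such a piece that is not in $\mathcal K$, all its monomials have fast opposite data. They extend outward, and this defines $f_\Pi$ on all remaining pieces.

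The sections $f_\Pi$ match except at the lifts of link $0$ in $\mathcal K$. At such a lift, the section of type $2$ is the section of type $1$ multiplied by $b(\chi^{\mathbf e})$, for a polynomial $b$ with $b(0)\ne0$. The opposite of $(\mathbf e,0)$ is steep. Hence $\chi^{\mathbf e}$ extends to a function vanishing on $W$ on the whole half of $\widetilde\V$ on the side of type $1$, and $b(\chi^{\mathbf e})$ is a unit there. Multiply all $f_\Pi$ on that half by this unit.

Doing so for each of these finitely many links gives a section $F$. On $U_v$, it is a unit times the prescribed component.
\end{proof}

The translates $\gamma F$ under deck transformations tend to zero. So their elementary symmetric functions $e_i(F)$ converge, and they lie in $\mathcal R_{im_F}$. If exactly $i$ translates attain the least value of $\nu$, then
\begin{equation}\label{eq:sym}
\nu(e_i(F))=i\min_\gamma\nu(\gamma F)\le i\,\nu(F).
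\end{equation}

The \emph{core} of a system at $v$ is the subtree that can be reached from $v$ without crossing an escaping edge or link.

\begin{lemma}\label{lem:core}
For systems of degree one, the size on the core is bounded in terms of the size at $v$.
\end{lemma}

\begin{proof}
At a link, the inequalities for $\tau_\pi$ and \eqref{eq:link} give $|y'|=O((j+j')/N+1)$. If the link does not escape, then also $j'<C_0(|y'|+1)$. As $N\gg C_0$, the size at its endpoint is at most $j/2+O(C_0)$. Hence $j$, $|u|$ and the sizes at the entrances of the pieces are bounded on the core.

An edge that does not escape cannot raise the largest entry of $a$ above $\max(3j,C_1(1+|u|))$. The entries are bounded below by \eqref{eq:reg}.
\end{proof}

\subsection{Finite generation on the fibers}

A \emph{zero state} is a state of degree one with $j=0$ and $\|\mu\|=0$. Its coordinate $\omega$ may be nonzero. We show that zero states are the only source of large cores, and then we determine when they occur.

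\begin{lemma}\label{lem:bounded}
If a system of degree one has bounded size along a doubly infinite path, then some system contains a zero state.
\end{lemma}

\begin{proof}
Suppose first that the path has arbitrarily long segments inside pieces. Translating and taking a limit, we may assume that it lies in one piece. In type $1$, the bounded sequences $P(\mathsf T^l\mu)$ and $\phi(\mathsf T^l\mu)$ vanish, so $h_1=0$. In type $2$, \eqref{eq:valley} gives $h_2=0$. In both cases, \eqref{eq:reg} gives $j=0$ and $\|\mu\|=0$.

Otherwise, the path passes through two different ports of each piece that it meets. Let $\bar\jmath$ be the supremum of $j$ over these pieces. By \eqref{eq:link}, we have $\ell=o(\bar\jmath)$ at every link of the path. We show that $j=o(\bar\jmath)$ on each piece.

Consider a piece of type $2$. At each of its two ports, \eqref{eq:I} on the other side of the link gives $P(y)\ge-o(\bar\jmath)$. Hence $\psi(y)\le o(\bar\jmath)$, and so $h_2-4\zeta-3j\le o(\bar\jmath)$. Let $h$ be the sum of the two values of $h_2$ at the ports. By \eqref{eq:reg}, we have $\zeta\ge0$ and $h_2\ge3\zeta+3j$ at all vertices. The ports are not adjacent, so \eqref{eq:valley} gives $h\ge12(\zeta+j)$. Therefore
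\[
h/3\le h-8\zeta-6j\le o(\bar\jmath).
\]
Thus $j=o(\bar\jmath)$, and $\|y\|=o(\bar\jmath)$ at both ports by \eqref{eq:II}.

Consider a piece of type $1$. At a lift of $v_0$ on the path, the previous paragraph gives $\|y\|=o(\bar\jmath)$. At a lift of $v_1$ or $v_2$, the same follows from $\ell=h_1(y)$ and \eqref{eq:I}. At a lift of $v_3$ or $v_4$, we get $\|y-\rr_\pm(1,\omega)\|=o(\bar\jmath)$, where $\omega=\omega(y)\ge-o(\bar\jmath)$.

Let $P^s(\mu)$ be the coefficient of $\lambda^{-l}$ in $P(\mathsf T^l\mu)$, and let $\phi^s(\mu)$ be the coefficient of $2\rho^l$ in $\phi(\mathsf T^l\mu)$. Both forms are $1$ on $\rr$ and $0$ on $\overline\rr$. Moreover, $\phi^s(\one)=0$ and $c=P^s(\one)>0$. So at both ports,
\[
P^s(\mu)=\phi^s(\mu)+cj+o(\bar\jmath),\qquad\phi^s(\mu)\ge-o(\bar\jmath).
\]
The vectors at the two ports are $\mu$ and $\mathsf T^l\mu$ for some $l\ge1$. Hence
\[
cj(1-\lambda^{-l})=-(\rho^l-\lambda^{-l})\,\phi^s(\mu)+o(\bar\jmath)\le o(\bar\jmath).
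\]
This gives $j=o(\bar\jmath)$ here as well.

It follows that $\bar\jmath=0$. The estimates above then show that every link of the path has a zero state at one of its ends.
\end{proof}

\begin{lemma}\label{lem:zero}
Some system contains a zero state if and only if $t_1,\dots,t_n$ are algebraically independent. In that case, some system contains a zero state of type $1$.
\end{lemma}

\begin{proof}
Suppose that a system contains a zero state. Across link $0$, a zero state of type $2$ has a zero state of type $1$ as its neighbor. Across the links $\pm$, a zero state of type $1$ has neighbors with $j=0$ and with blocks $\rr_\pm(1,\omega)$. For these two neighbors, the coefficients of $\lambda^l$ in $P(\mathsf T^l\mu)$ are
\[
\tfrac12\bigl(1-\omega/\sqrt2\bigr)\qquad\text{and}\qquad-\tfrac{\sqrt2}{2}\bigl(1-\omega/\sqrt2\bigr).
\]
Both are nonnegative by \eqref{eq:I}. Hence $\omega=\sqrt2$, and the first neighbor has blocks $\rr$.

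For all large $l$ in one class modulo $5$, that state has a neighbor of type $2$ with
\[
j=N\lambda^{-l},\qquad \mu_v=\mathbf t_l+j\mathbf h_\pi
\]
at its entrance $v$, apart from the coordinate $\omega$. Suppose that the $t_i$ are algebraically dependent. By Lemma \ref{lem:words} and \eqref{eq:collide}, there is a marked $\gamma$ leading from $v$ to a vertex $v'$ with $0_{v'}=0_v$. So $r_1$ has the same value at $v$ and $v'$, and this value is $O(N\lambda^{-l})$.

Let $l\to\infty$ along a subsequence for which $\Psi(\xi_l)$ converges to a vector whose transport along $\gamma$ is a positive multiple of $\one$. Divide the state by $\rho^l$. In the limit, we have $d>0$, $Q=3d$, $\theta=0$ and $r_2=d$ at $v'$. Then \eqref{eq:III} says that $d\le d/2$, a contradiction.

Conversely, suppose that the $t_i$ are algebraically independent. Consider the following \emph{basic states}, all with $m=1$, $j=0$ and $\omega=\sqrt2$.
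\begin{enumerate}[(i)]
\item The zero states of both types.
\item The states of type $1$ with vector $\rr_\pm$ at the end of a link $\pm$, called the entrance.
\item The states of type $2$ with vector $\mathbf t_l$ or $\sqrt2\,\mathbf t_l$ at a port $v$, called the entrance. We take $\Delta=d\,[0_{v'}]$ if Lemma \ref{lem:tests} gives an exception $v'$, and $\Delta=0$ otherwise.
\end{enumerate}
These are states by Lemma \ref{lem:tests} and the choice of $L$. In (iii), independence gives $0_{v'}\ne0_v$. So $r_1=0$ at the entrance, as required.

We claim that at every port other than an entrance, the opposite datum has one of two forms. Either it is fast, or it is the sum of a fast datum of degree zero and the datum of a basic state, taken at its entrance in cases (ii) and (iii).

For a zero state, the opposite datum at link $0$ is that of a zero state. At the start of a link $\pm$, it is that of a state (ii). At the end of such a link, $\ell$ is a positive constant, so the opposite datum is fast.

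For a state (ii), the blocks at a port are $\alpha\mathsf T^l\rr$ with $\alpha\in\{1,\sqrt2\}$. There are three cases.
\begin{itemize}
\item At the start of a link $\pm$, we have $\ell\ge\|\mu\|/C$. We obtain the datum of a state (ii) plus a fast datum.
\item At the end of a link $\pm$, other than the entrance, we have $l\ne0$. Then $\ell$ is a fixed positive multiple of $\alpha(\lambda^{-l}-2\rho^l)+\alpha'$, with $\alpha'\in\{1,\sqrt2\}$. Since $\rho<1/4$, this is at least $c(1+\|\mu\|)$ for a constant $c>0$. So the opposite datum is fast.
\item At link $0$, we have $\ell=\alpha\lambda^{-l}$. For $l\ge0$, we obtain the datum of a state (iii) plus $(0,N\ell)$. For $l<0$, we have $\ell\ge c\|\mu\|$, and we obtain the datum of a zero state plus a fast datum.
\end{itemize}

For a state (iii), we have $h_2\ge(2e'+1)\zeta$ away from the entrance. Hence $\ell\ge h_2/2\ge\|\mu\|/(2C)$, and we obtain the datum of a zero state plus a fast datum. This proves the claim.

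Start with a zero state of type $1$ and apply the claim outward, propagating each fast datum by Lemma \ref{lem:growth}. Only finitely many summands reach a given piece. Their sum satisfies the inequalities for $\tau_\pi$ at its entrance, because its datum there is opposite to that of a state. So the sums form a system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
Suppose that the $t_i$ are algebraically dependent. For each $D$, the cores of the systems of degree one with size at most $D$ at $v$ have bounded diameter. Otherwise, Lemma \ref{lem:core} and compactness would give a system that is bounded along a doubly infinite path, contrary to Lemmas \ref{lem:bounded} and \ref{lem:zero}.

Let $V\to\Spec\mathcal R_0$ be the contraction of Lemma \ref{lem:contract}. The base locus of $L$ lies in $W$, so its base ideal contains a power $I^b$. Let $s\in\mathcal R_m$ with $m>0$. Let $\nu$ be a discrete valuation of the complete local ring of a closed point of $U_v$, centered at that point. If $\nu(s)\ge bm\,\nu(I)$, then $\nu(s)/m\ge\nu(\mathcal R_1)$. Assume that $\nu(s)<bm\,\nu(I)$.

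By Lemma \ref{lem:descent} and \eqref{eq:mono}, there is a component $\sigma$ of $s$ with $\nu(\sigma)\le\nu(s)$ whose weight and value are those of a state in a system. We bound its size at $v$. A monomial of $s$ of size $Z$ vanishes to order at least $cZ-c'm$ along every irreducible component of $W$ in $U_v$, for constants $c,c'>0$. This holds for the following reasons.
\begin{itemize}
\item A component lying over $v$ corresponds to an interior ray.
\item For an edge, the block changed by the edge is bounded below at both ends. By \eqref{eq:transport}, it is therefore bounded in terms of the other blocks.
\item For a link, we have $j\le N\ell$.
\end{itemize}
The Rees valuations of the monomial ideal $I$ are toric and centered in $W$. After changing the constants, the monomial therefore has value at least $(cZ-c'm)\nu(I)$. So $\sigma$ has size at most $Dm$ at $v$, with $D$ independent of $s$ and $\nu$.

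Up to deck transformations, only finitely many vertices $v$ and cores now occur. By Lemma \ref{lem:realize}, we have $\nu(F)/m_F\le\nu(s)/m$ for some $F$ in a fixed finite set. In particular, $\nu(F)<bm_F\nu(I)$. All but finitely many translates of $F$ lie in $I^{bm_F}$ on $U_v$. Hence the index $i$ in \eqref{eq:sym} is bounded independently of $s$ and $\nu$.

Thus there is an $m_0$ such that $\nu(s)/m\ge\nu(\mathcal R_{m_0})/m_0$ for all $s$ and $\nu$. Let $\mathfrak b$ be the base ideal of $L^{m_0}$. By the valuative criterion for integral dependence, every section of $L^{im_0}$ lies in the integral closure of $\mathfrak b^i$. So $\bigoplus_i\mathcal R_{im_0}$ is the section ring of a globally generated line bundle on the normalized blow-up of $\mathfrak b$. It is finitely generated, and hence so is $\mathcal R$.

Now suppose that the $t_i$ are algebraically independent. At a lift $v$ of $v_1$, define $\nu_0(s)$ as the least value of $h_1(\mu)$ on the monomials of $s$. This is a nonnegative valuation on $\mathcal R$. Up to a constant multiple of the degree, it is one of the valuations considered above.

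We have $\nu_0(s)>0$ whenever $s$ has degree $m>0$. Otherwise, \eqref{eq:reg} would give a monomial of $s$ with $j=0$ and $\|\mu\|=0$. Then $s$ would have components with blocks $\rr_\pm(m,\omega)$ across the links $\pm$. As in Lemma \ref{lem:zero}, this forces $\omega=\sqrt2\,m$, which is impossible for integers.

On the other hand, Lemma \ref{lem:zero} gives a system $\Sigma$ with a zero state at $v$. Choose a link, a nonzero $y\in\tau_\pi^\vee$, and $j=j'=N\ell/2$. Both data are steep, so they propagate to a system $\Sigma^+$ of degree zero whose sizes tend to infinity. The entries of $\Sigma$ are bounded below. Hence the sizes of $\Sigma+\delta\Sigma^+$ tend to infinity for every $\delta>0$, and its core is finite by Lemma \ref{lem:core}.

Lemma \ref{lem:realize} and \eqref{eq:sym} now give sections of positive degree $m$ with $\nu_0(s)/m$ arbitrarily small. If $\mathcal R$ were finitely generated, this ratio would be bounded below by its positive minimum on the generators. So $\mathcal R$ is not finitely generated.
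\end{proof}

\subsection{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
The scheme $V$ contracting $\V_t$ is normal, and $W$ has codimension at least two in it. Hence $\mathcal R=\bigoplus_mH^0(A_t^\circ,L^m)$. By Lemma \ref{lem:neg}, Proposition \ref{prop:global} applies to the blow-up of $\V$ along the three curves. This blow-up has the same rings $A_t$.

Proposition \ref{prop:link} then gives a family $\mathfrak X\to B$ over a nonempty open subset of $\mathbb A^n_\Q$. Its fiber over $t$ is a Mori dream space exactly when $\mathcal R$ is finitely generated. We conclude by Proposition \ref{prop:fiber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a), with $k$ of any characteristic. Then $k$ has infinite transcendence degree over its prime field. Otherwise, we could choose a field of definition over which $k$ is algebraic, and no $k$-point would lie over the generic point.

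Let $X\to T'$ be as in (b). Descend $T$, $T'$ and $X$ to a finitely generated field $k_0$, and choose $s\in S$ over the generic point of $T_0$. Then $s\in T'$. The point $s$ embeds $k_0(T_0)$ in $k$, and the generic point of $T$ embeds it in $\overline{k(T)}$. These two extensions are algebraically closed and have the same infinite transcendence degree, so they are isomorphic. As in \cite{LN}, it follows that $X_{\overline\eta}$ is a Mori dream space.

By \cite[Proposition 3.6]{LN}, a projective fibration between normal integral varieties whose geometric generic fiber is a Mori dream space is a Mori dream morphism over a nonempty open set. That proposition is stated for uncountable $k$. Its proof uses this hypothesis only through \cite[Lemma 2.4(2)]{LN}, in order to find a point of infinite order on a nonzero abelian variety over $\overline{k(T)}$. Such a point exists over every algebraically closed field that is not algebraic over a finite field \cite[Theorem 10.1]{FJ}. So the proposition applies here, and (b) holds.

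Now assume that $k$ has characteristic zero and that (a) fails for a model $T_0$ over $k_0$. Choose a transcendence basis $t_1,\dots,t_n$ of $k_0(T_0)$ over $\Q$. It defines a morphism from a nonempty smooth open subset of $T_0$ to the base $B$ of Theorem \ref{thm:family}. Let $T'\subset T$ be the corresponding open subset, and put $X=\mathfrak X\times_BT'$. Then $X$ is normal and integral, and $X\to T'$ is a projective fibration.

A point $s\in S\cap T'$ lies over a point of $T_0$ whose residue field has transcendence degree less than $n$ over $\Q$. Hence $t_1(s),\dots,t_n(s)$ are algebraically dependent, and $X_s$ is a Mori dream space. At the generic point of $T'$, the $t_i$ are algebraically independent. So $R(X_{\overline\eta};H,G)$ is not finitely generated, by Proposition \ref{prop:link}. Since $H$ and $G$ are relatively movable, Section \ref{sec:rings} shows that no restriction $X_U\to U$ to a nonempty open set is a Mori dream morphism. Thus (b) fails.
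\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $k$ has infinite transcendence degree, then every field $k_0(T_0)$ embeds in $k$ over $k_0$, so $T(k)$ satisfies (a). Conversely, we saw above that (a) forces $k$ to have infinite transcendence degree. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
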